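\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\Z{\mathbb Z}

\begin{document}

\title[Densities of satisfiable equations]{A short proof of the density bounds for random equations in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20P05; secondary 20F18, 20F70.}
\keywords{nilpotent groups, free abelian groups, equations, asymptotic density}

\begin{abstract}
In this paper we give a short, self-contained proof of a theorem of Gilman, Myasnikov and Roman'kov. The theorem says that, over an infinite finitely generated nilpotent group $G$, the satisfiable equations in $k\ge 2$ variables have lower density at least $\frac{1}{t(G)}\frac{\zeta(k+h(G))}{\zeta(k)}$ and upper density at most $\frac{\zeta(k+m)}{\zeta(k)}$. Here $h(G)$ and $m$ are the Hirsch lengths of $G$ and of its abelianization, and $t(G)$ is the order of lower central torsion. We observe that every box of a suitable size in the space of equations contains a satisfiable equation, and then we count boxes. The exact density for free abelian groups and the negligibility of satisfiable one-variable equations follow from the same count.
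\end{abstract}

\maketitle

\section{Introduction}
\label{se:intro}

In this paper we simplify the proof of the known estimates for the probability that a random equation over a finitely generated nilpotent group has a solution in that group. Apart from the basic properties of nilpotent groups, the argument uses only B\'ezout's identity, M\"obius inversion and dominated convergence for series.

The estimates are due to Gilman, Myasnikov and Roman'kov \cite{GMR}, who treated free groups in a companion paper \cite{GMR2}. Related densities were studied by Antol\'{\i}n, Ciobanu and Viles \cite{ACV} for homogeneous equations in surface groups, and by Menshov \cite{Men} for systems over free abelian groups. Behind the nilpotent case stands a theorem of Shmel'kin \cite{Shm}, by which an equation whose exponent sums have greatest common divisor $1$ is always satisfiable. For recent work on that theorem we refer to \cite{KMO,Mik}.

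\subsection{Asymptotic densities}

Let a set $T$ be exhausted by finite balls $B_1\subseteq B_2\subseteq\cdots$. For $S\subseteq T$ write $\rho_r(S)=|S\cap B_r|/|B_r|$. The {\em lower} and {\em upper densities} of $S$ are
$$
\underline{\rho}(S)=\liminf_{r\to\infty}\rho_r(S),\qquad
\bar\rho(S)=\limsup_{r\to\infty}\rho_r(S).
$$
If they agree, their value is the {\em asymptotic density} $\rho(S)$. Sets of density $0$ are called {\em negligible}.

\subsection{Random equations over nilpotent groups}

We work in the model of \cite{GMR}. Let $G$ be a finitely generated nilpotent group of class $c$, and let $X=\{x_1,\ldots,x_k\}$. The space of equations $G_X$ is the largest quotient of $G\ast F(X)$ that is nilpotent of class at most $c$. Each $y\in G^k$ defines a homomorphism $u\mapsto u(y)$ from $G_X$ to $G$, which fixes $G$ and sends $x_j$ to $y_j$. We call $u$ {\em satisfiable} if $u(y)=1$ for some $y$, and write $SAT(G,k)$ for the set of such $u$. The ball $B_r\subseteq G_X$ consists of the elements whose Malcev coordinates are at most $r$ in absolute value (see Section~\ref{se:Malcev}).

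The exponent sum $\sigma_j$ of $x_j$ in a word representing $u$ depends only on $u$. The number $\exp(u)=\gcd(\sigma_1,\ldots,\sigma_k)$ is the {\em exponent} of $u$.

\subsection{Survey of results}

In Section~\ref{se:abelian} we prove the one arithmetic fact that we need, a classical formula for the mean value of a function of the greatest common divisor. In Section~\ref{se:nilpotent} we prove the main theorem of \cite{GMR} (Theorem~3.4 there, Theorem~\ref{th:main} here): for $k\ge2$,
$$
\frac{1}{t(G)}\frac{\zeta(k+h(G))}{\zeta(k)}\le\underline{\rho}(SAT(G,k))
\le\bar\rho(SAT(G,k))\le\frac{\zeta(k+m)}{\zeta(k)}.
$$

The original proof, which is the only earlier one we know, has two stages. It first settles free abelian groups, using two propositions on rates of convergence that are uniform in the exponent. It then builds a set of satisfiable equations over $G$ one coordinate of $G_X$ at a time. This recursion has three cases and carries along solutions of truncated equations, and a second induction measures the resulting set.

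We construct no such set. We fix all the coordinates that involve the variables and show that every box of a suitable size in the remaining coordinates contains at least one satisfiable equation (Lemma~\ref{le:box}). Where in the box this equation lies does not matter, so the lower bound is a count of disjoint boxes. The rounding error in this count is $O(1/r)$ whatever the exponent, so it can simply be averaged, and the propositions on rates of convergence are not needed. The free abelian case is now a corollary of the theorem instead of a step in its proof.

Several ingredients are borrowed. Correcting an approximate solution by central elements is the usual proof of Shmel'kin's theorem, and it also drives the recursion in \cite{GMR}. From \cite{GMR} we keep the sorting of equations by exponent and the use of the abelianization for the upper bound. For systems over $\Z^m$, Menshov \cite{Men} reduced the density to a negative moment of a greatest common divisor by means of Ehrhart quasipolynomials.

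\section{Common divisors in free abelian groups}
\label{se:abelian}

Throughout, $r$ is a positive integer and $N=2r+1$. For a function $f$ on the positive integers put
$$
M_r(f)=\frac1{N^k}\sum_{\gamma}f(\gcd\gamma),
$$
where $\gamma$ runs over the non-zero vectors in $\{-r,\ldots,r\}^k$. The following statement and its proof are standard and go back to Ces\`aro \cite{Ces}; see also \cite{Chr} and \cite[Section~2]{FF}.

\begin{proposition}
\label{pr:gcd}
If $k\ge2$ and $f$ is bounded, then
$$
\lim_{r\to\infty}M_r(f)=\frac1{\zeta(k)}\sum_{n\ge1}\frac{f(n)}{n^k}.
$$
In particular, for $f_s(n)=n^{-s}$ with $s\ge0$ the limit is $\zeta(k+s)/\zeta(k)$.
\end{proposition}

\begin{proof}
The proportion of vectors in the cube that are non-zero and divisible by $d$ is $P_r(d)=\bigl((2\lfloor r/d\rfloor+1)^k-1\bigr)/N^k$. It tends to $d^{-k}$ as $r\to\infty$. It vanishes for $d>r$, and it is at most $(2/d)^k$ for $d\le r$. By M\"obius inversion,
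$$
M_r(f)=\sum_{n,d\ge1}f(n)\mu(d)P_r(nd).
$$
The terms are dominated by the summable family $2^k(nd)^{-k}\sup|f|$, so we may pass to the limit termwise. It remains to recall that $\sum_d\mu(d)d^{-k}=1/\zeta(k)$.
\end{proof}

\section{Equations in nilpotent groups}
\label{se:nilpotent}

\subsection{Malcev bases}
\label{se:Malcev}

Here we recall the coordinates that define the balls. Let $G=G_1\ge\cdots\ge G_{c+1}=1$ be the lower central series. Write each $G_s/G_{s+1}$ as a direct product of non-trivial cyclic groups and lift their generators to $G_s$. We call these lifts the {\em $s$-th layer}. Listing the layers in order gives a {\em lower central base} $a=(a_1,\ldots,a_q)$ of $G$.

Let $\Z/\omega_i\Z$ be the cyclic group corresponding to $a_i$, so that $\omega_i=0$ when it is infinite. Each element of $G$ has a unique expression $a_1^{\alpha_1}\cdots a_q^{\alpha_q}$, where the {\em coordinate} $\alpha_i$ is an arbitrary integer if $\omega_i=0$, and $0\le\alpha_i<\omega_i$ otherwise. The Hirsch length $h=h(G)$ is the number of $a_i$ with $\omega_i=0$, and the torsion-free rank $m$ of $G/G_2$ is the number of these in the first layer. The {\em order of lower central torsion} $t=t(G)$ is the product of the non-zero $\omega_i$.

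Put $A_i=\langle a_i,\ldots,a_q\rangle$, so that $A_1=G$ and $A_{q+1}=1$. If $a_i$ is in the $s$-th layer, then $G_{s+1}\le A_{i+1}\le A_i\le G_s$. Hence $A_{i+1}$ is normal in $G$, and
\begin{equation}
\label{eq:central}
a_i\text{ is central modulo }A_{i+1},\qquad a_i^{\omega_i}\in A_{i+1}.
\end{equation}

The map $u\mapsto u(1,\ldots,1)$ retracts $G_X$ onto $G$, so each $G_s/G_{s+1}$ is a direct factor of the corresponding lower central quotient of $G_X$. We can therefore enlarge the layers of $a$ to obtain a lower central base of $G_X$ that has $a$ as a subsequence. Fix any such base; its coordinates define the balls $B_r$.

The abelianization of $G_X$ is $\Z^k\times G/G_2$. So the first layer gains $k$ elements, whose images form a basis of $\Z^k$ (the usual choice is $x_1,\ldots,x_k$). Let $\gamma\in\Z^k$ be the vector of coordinates of $u\in G_X$ at these elements. It is the vector $(\sigma_1,\ldots,\sigma_k)$ written in that basis, and so $\exp(u)=\gcd\gamma$.

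\subsection{Satisfiability of random equations}

If we fix all coordinates except those at $a_1,\ldots,a_q$, we are left with a family of equations of the form
\begin{equation}
\label{eq:family}
u_\alpha=w_0\,a_1^{\alpha_1}\,w_1\,a_2^{\alpha_2}\cdots w_{q-1}\,a_q^{\alpha_q}\,w_q,
\end{equation}
where $w_0,\ldots,w_q\in G_X$ do not depend on $\alpha\in\Z^q$. All the $u_\alpha$ have the same exponent sums $\sigma_1,\ldots,\sigma_k$.

\begin{lemma}
\label{le:box}
Suppose that the equations \eqref{eq:family} have exponent $n\ne0$, and put $n_i=\gcd(n,\omega_i)$.
\begin{enumerate}
\item[1)] Let $I_i$ be an interval of at least $n_i$ integers, for $i=1,\ldots,q$. Then $u_\alpha$ is satisfiable for some $\alpha$ in the box $I_1\times\cdots\times I_q$.
\item[2)] If $a_i$ is in the first layer, then $\alpha_i$ has the same residue modulo $n_i$ for all satisfiable $u_\alpha$.
\end{enumerate}
\end{lemma}

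\begin{proof}
To prove 1), choose $\alpha$ in the box and $y\in G^k$ so that $u_\alpha(y)\in A_i$ with $i\le q+1$ as large as possible. Suppose that $i\le q$, and write $u_\alpha(y)\equiv a_i^{\lambda}$ modulo $A_{i+1}$. Replace $\alpha_i$ by some $\beta\in I_i$, and each $y_j$ by $y_ja_i^{\tau_j}$ with $\tau_j\in\Z$. Since $a_i$ is central modulo $A_{i+1}$, the new value is congruent to $a_i^{\nu}$, where
$$
\nu=(\lambda+\beta-\alpha_i)+(\sigma_1\tau_1+\cdots+\sigma_k\tau_k).
$$
Choose $\beta$ so that the first bracket lies in $n_i\Z=n\Z+\omega_i\Z$. The second bracket takes every value in $n\Z$, so we can then choose the $\tau_j$ to get $\nu\in\omega_i\Z$. By \eqref{eq:central} the new value lies in $A_{i+1}$, contrary to the choice of $i$. Hence $i=q+1$ and $u_\alpha(y)=1$.

For 2), let $\varphi\colon G\to G/G_2\to\Z/n_i\Z$ be the homomorphism that sends $a_i$ to $1$ and the other members of $a$ to $0$. Since $n_i$ divides every $\sigma_j$, we have $\varphi(u_\alpha(y))=\alpha_i+C$, where $C$ depends neither on $\alpha$ nor on $y$. So $u_\alpha(y)=1$ forces $\alpha_i\equiv-C\pmod{n_i}$.
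\end{proof}

\begin{theorem}[Gilman, Myasnikov, Roman'kov]
\label{th:main}
Let $G$ be an infinite finitely generated nilpotent group whose abelianization has torsion-free rank $m$, and let $k\ge2$. Then
$$
\frac{1}{t(G)}\frac{\zeta(k+h(G))}{\zeta(k)}\le\underline{\rho}(SAT(G,k))
\le\bar\rho(SAT(G,k))\le\frac{\zeta(k+m)}{\zeta(k)}.
$$
\end{theorem}

\begin{proof}
Let $r\ge\max\omega_i$ and choose $u\in B_r$ uniformly at random, so that its coordinates are independent and uniform. Condition on all the coordinates except those at $a_1,\ldots,a_q$, and let $p$ be the conditional probability that $u$ is satisfiable. Now $n=\gcd\gamma$ is fixed and $u=u_\alpha$ as in \eqref{eq:family}. The vector $\alpha$ is uniform in a box of $tN^h$ points, whose $i$-th side consists of $N$ integers if $\omega_i=0$ and of $\omega_i$ integers otherwise.

Suppose that $n\ne0$. From each of the $h$ sides with $\omega_i=0$ cut $\lfloor N/n\rfloor$ disjoint intervals of $n$ integers, and leave the other sides whole. This gives $\lfloor N/n\rfloor^h$ disjoint boxes, and by part 1) of Lemma~\ref{le:box} each of them contains a satisfiable equation. By part 2), satisfiability confines $\alpha$ to a single residue class modulo $n$ on $m$ of these $h$ sides. Therefore
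\begin{equation}
\label{eq:count}
\frac1t\left(\frac{\lfloor N/n\rfloor}{N}\right)^{h}\le p\le
\left(\frac{\lceil N/n\rceil}{N}\right)^{m}.
\end{equation}
Both fractions in parentheses lie in $[0,1]$ and are within $1/N$ of $1/n$, so
$$
\frac{1}{tn^h}-\frac hN\le p\le\frac1{n^m}+\frac mN.
$$
Now average over the fixed coordinates. The vector $\gamma$ is uniform in $\{-r,\ldots,r\}^k$, and the excluded case $\gamma=0$ has probability at most $1/N$. Thus
\begin{equation}
\label{eq:sandwich}
\frac{M_r(f_h)}{t}-\frac hN\le\rho_r(SAT(G,k))\le M_r(f_m)+\frac{m+1}{N}.
\end{equation}
Let $r\to\infty$ and apply Proposition~\ref{pr:gcd}.
\end{proof}

The other density statements of \cite{GMR} follow at once.

\begin{corollary}
If $m\ge1$ and $k\ge2$, then $\rho(SAT(\Z^m,k))=\zeta(k+m)/\zeta(k)$.
\end{corollary}

\begin{proof}
Here $h=m$ and $t=1$, so the two bounds coincide.
\end{proof}

\begin{corollary}
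For $G$ as in Theorem~\ref{th:main}, the frequency $\rho_r(SAT(G,1))$ is $O(\frac{\ln r}{r})$ if $m=1$ and $O(\frac1r)$ otherwise. In particular, $SAT(G,1)$ is negligible.
\end{corollary}

\begin{proof}
Each $G_s/G_{s+1}$ is a quotient of a tensor power of $G/G_2$ \cite[5.2.5]{Rob}, so $m\ge1$ because $G$ is infinite. The proof of \eqref{eq:sandwich} is also valid for $k=1$, and in that case $M_r(f_m)=\frac2N\sum_{n=1}^{r}n^{-m}$.
\end{proof}

\begin{remark}
When $t(G)>1$ the same count gives sharper bounds. Cut the sides with $\omega_i\ne0$ as well, into intervals of $n_i$ integers, and apply part 2) of the lemma to the whole first layer. No new rounding error arises, since $n_i$ divides $\omega_i$. If the first layer is $a_1,\ldots,a_\ell$, we obtain
$$
\frac1{n_1\cdots n_q}-\frac hN\le p\le\frac1{n_1\cdots n_\ell}+\frac mN.
$$
By Proposition~\ref{pr:gcd}, for $k\ge2$ both densities of $SAT(G,k)$ lie in $[D_q,D_\ell]$, where
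$$
D_j=\frac1{\zeta(k)}\sum_{n\ge1}\frac1{n^k}\prod_{i=1}^{j}\frac1{\gcd(n,\omega_i)}.
$$
For abelian $G$ we have $\ell=q$, so this gives the exact density for every finitely generated abelian group.
\end{remark}

\end{document}
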